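# A Short Proof of the Optimal Robust Auction with Support Information

Claude

*Autonomous unpublished manuscript*

## Abstract

One item is offered to $n$ buyers whose values are i.i.d. draws from an unknown distribution on a known interval $[a,b]$. Anunrojwong, Balseiro and Besbes found a dominant-strategy mechanism that is optimal in the worst case, for both regret and approximation ratio. Depending on $a/b$, it randomizes over second-price auctions, over pooling auctions, or over both.

We give a short proof of their theorem, including its explicit formulas and the existence and uniqueness of its constants. The three threshold distributions turn out to be one function, a rescaled first-price bid. Feasibility and uniqueness then follow from the monotonicity of an integrand. The worst-case guarantee follows, in all regimes at once, from the inequality of arithmetic and geometric means. The only result we take from auction theory is the envelope formula for payments.

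## 1 Introduction

A seller with no sales history may still be able to bound what buyers would pay. Anunrojwong, Balseiro and Besbes (2023), henceforth ABB, determine how she should use a lower bound $a$ and an upper bound $b$. She should draw a random threshold and sell to the highest bidder if that bidder clears it. If nobody clears it, she keeps the item when $a/b$ is small and assigns it by lottery when $a/b$ is large. In between, her choice depends on the threshold drawn.

The theorem gives a separate threshold distribution for each regime, and the middle one involves a nonlinear system in two unknowns. Much of the original proof goes into showing that these objects are well defined and satisfy the optimality conditions. We show that most of this work can be avoided. Table 1 compares the two arguments.

| Step | ABB | This paper |
|---|---|---|
| Regret formula | An auxiliary two-function class of mechanisms, converted to and from threshold lotteries | Read off from the two base auctions |
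| Nature's best response | First- and second-order conditions on each branch | One use of AM–GM |
| Thresholds form a distribution | Series expansions, regime by regime | The integrand in (6) is monotone |
| The switching point exists and is unique | Elimination, differentiation and auxiliary integral inequalities | The integrand in (10) is monotone |
| Seller's best response | Cited from Bayesian auction theory | Derived from the envelope formula |

*Table 1: The steps of the two proofs.*

### 1.1 Summary of Main Contributions

The theorem is due to ABB. Our contribution is the proof, which rests on two observations.

**One formula for three regimes.** In a first-price auction where the highest rival value has distribution $W$, with lowest value $r$, the equilibrium bid is $v-\int_r^v W(t)/W(v)\,dt$. Each of ABB's threshold distributions is an affine function of this bid. Second-price auctions correspond to $n-1$ rivals drawn from the worst-case distribution, and pooling auctions correspond to $n$ rivals. The middle regime joins the two choices of $W$ continuously. In this form the threshold distribution is visibly increasing, and its total mass is visibly monotone in the parameters.

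**One inequality for Nature.** The expected revenue of each base auction is convex in $F^n$, the distribution function of the highest value. We use the tangent bound, which is AM–GM, before averaging over thresholds. The linear terms then cancel against the benchmark, and there is no second-order condition to check.

### 1.2 Related Work

**Robust auctions.** We keep ABB's saddle-point strategy, their worst-case distributions, and their idea of bounding regret separately at each value. Our equation (7) is a common form of their two differential equations. This approach goes back to Anunrojwong, Balseiro and Besbes (2025) for $a=0$; see also Bachrach and Talgam-Cohen (2022). The one-buyer problem was solved by Bergemann and Schlag (2008) for regret and by Eren and Maglaras (2010) for the ratio.

**Later work.** Bachrach et al. (2026) obtain the reserve distribution of the low regime for a seller who knows the expected highest value. They use a first-order condition and a sign analysis, and pooling does not arise in that result.

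Anunrojwong (2026) extends all three regimes to several units, again through a saddle point. That paper also treats the worst cases as one shifted equal-revenue family. Its equation (2) compares the two formats at a fixed threshold, and for one unit it is the difference of our two expressions for $L_t$ below. We have consulted its statement and discussion of the theorem but not its detailed proofs. Our step-by-step comparison is therefore with ABB, and individual steps may have counterparts in the multi-unit argument.

**Bayesian auctions.** Our bound on the seller is the virtual-value argument of Myerson (1981), written out for a distribution with an atom. The bidding formula is classical (Riley and Samuelson 1981), and we use only its algebraic form.

## 2 Problem Formulation

Fix $n\ge1$ and $0\le a<b$. (If $a=b$, selling at price $a$ is optimal.) Write $v^{(1)}$ and $v^{(2)}$ for the two highest entries of $\mathbf v\in[a,b]^n$.

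**Seller's problem.** A mechanism $m$ consists of measurable allocations $x_i(\mathbf v)\ge0$, with $\sum_i x_i\le1$, and payments $p_i(\mathbf v)$. It is *DSIC* if, whatever the others report, truthful reporting maximizes buyer $i$'s utility $v_ix_i-p_i$ and makes it nonnegative. By the envelope formula (Myerson 1981), the truthful utility $u_i$ in such a mechanism satisfies

$$
u_i(v_i,\mathbf v_{-i})=u_i(r,\mathbf v_{-i})+\int_r^{v_i}x_i(t,\mathbf v_{-i})\,dt\qquad(a\le r\le v_i\le b). \tag{1}
$$

**Seller's objective.** Nature picks any distribution $F$ on $[a,b]$, and values are drawn i.i.d. from $F$. For $\lambda\in(0,1]$, the *$\lambda$-regret* is

$$
R_\lambda(m,F)=\mathbb E\Big[\lambda v^{(1)}-\sum_i p_i(\mathbf v)\Big].
$$

A mechanism is *optimal* if it minimizes $\sup_F R_\lambda(m,F)$ among all DSIC mechanisms. Ordinary regret is the case $\lambda=1$. The ratio objective is covered as well, since a mechanism guarantees the fraction $\lambda$ of $\mathbb E[v^{(1)}]$ exactly when its worst-case $\lambda$-regret is at most zero.

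## 3 The Optimal DSIC Mechanism

**Definition 1.** For a threshold $t\in[a,b]$, the *second-price auction* $\mathrm{SPA}(t)$ and the *pooling auction* $\mathrm{POOL}(t)$ act as follows, breaking ties uniformly.

| Bids | $\mathrm{SPA}(t)$ | $\mathrm{POOL}(t)$ |
|---|---|---|
| $t\le v^{(2)}$ | highest bidder buys at $v^{(2)}$ | highest bidder buys at $v^{(2)}$ |
| $v^{(2)}<t\le v^{(1)}$ | highest bidder buys at $t$ | highest bidder buys at $t-(t-a)/n$ |
| $v^{(1)}<t$ | no sale | a uniformly random bidder buys at $a$ |

For $n=1$, set $v^{(2)}=-\infty$. Both auctions have monotone allocations and satisfy (1) with $u_i(a,\cdot)=0$, so they and their mixtures are DSIC.

To shorten the statement, let

$$
h_c(t)=\frac{(t-c)^{n-1}}{t^n}-(1-\lambda)\frac{(t-c)^n}{t^{n+1}}.
$$

**Theorem 1 (Main Theorem; ABB).** *The equation*

$$
\lambda\int_k^1\frac{(t-k)^{n-1}}{t^n}\,dt=(1-k)^{n-1} \tag{2}
$$

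*has a unique root $k_l\in(0,1)$. For $n\ge2$, the equation*

$$
\int_k^1h_k(t)\,dt=(1-k)^n \tag{3}
$$

*has a unique root $k_h\in(0,1)$. For $n=1$, set $k_h=1$. Then $k_l<k_h$, and the following mechanisms are optimal.*

- ***Low regime, $a/b\le k_l$.*** *Let $r^*=k_lb$. Run $\mathrm{SPA}(T)$, where $T\in[r^*,b]$ has distribution function*

$$
\Phi^*(v)=\lambda\Big(\frac v{v-r^*}\Big)^{n-1}\int_{r^*}^v\frac{(t-r^*)^{n-1}}{t^n}\,dt.
$$

- ***High regime, $a/b\ge k_h$.*** *Let $\phi_0=(a-k_hb)/(1-k_h)$. Run $\mathrm{POOL}(T)$, where $T\in[a,b]$ has distribution function*

$$
\Psi^*(v)=\frac{n\lambda}{n-1}\Big(\frac{v-\phi_0}{v-a}\Big)^n\int_a^v\frac{(t-a)^n}{(t-\phi_0)^{n+1}}\,dt.
$$

- ***Moderate regime, $k_l\le a/b\le k_h$.*** *There is a unique pair $(v^*,\alpha)$ with $v^*\in[a,b]$ such that*

$$
\begin{aligned}
\Big(1-\frac a{v^*}\Big)^{n-1}(1-n\alpha)&=\lambda\int_a^{v^*}\frac{(t-a)^{n-1}}{t^n}\,dt,\\
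\Big(1-\frac ab\Big)^n-\Big(1-\frac a{v^*}\Big)^n\big(1-(n-1)\alpha\big)&=\int_{v^*}^bh_a(t)\,dt.
\end{aligned} \tag{4}
$$

*Run $\mathrm{SPA}(T)$ if $T\le v^*$ and $\mathrm{POOL}(T)$ otherwise, where $T\in[a,b]$ has distribution function*

$$
\mathcal D(v)=\begin{cases}
\displaystyle\lambda\Big(\frac v{v-a}\Big)^{n-1}\int_a^v\frac{(t-a)^{n-1}}{t^n}\,dt,&v\le v^*,\\[3mm]
\displaystyle-\frac1{n-1}+\frac n{n-1}\Big(\frac v{v-a}\Big)^n\Big[\Big(1-\frac ab\Big)^n-\int_v^bh_a(t)\,dt\Big],&v\ge v^*.
\end{cases}
$$

Three boundary conventions are implicit in the statement. At their left endpoints the formulas are read as limits. When $a/b=k_h$, we have $v^*=a$, so $\alpha$ drops out of (4) and is set to $1/n$. When $n=1$, we have $v^*=b$, and the second branch of $\mathcal D$ is replaced by a mass $\alpha$ on $\mathrm{POOL}(b)$.

We prove the theorem for $n\ge2$ in §3.1 and for $n=1$ in §3.2.

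### 3.1 Proof of the Main Theorem

It suffices to find, for the stated mechanism $m^*$, a distribution $F^*$ such that

$$
R_\lambda(m^*,F)\le R_\lambda(m^*,F^*)\le R_\lambda(m,F^*)\quad\text{for all $F$ and all DSIC $m$.}
$$

We define one family of candidates, prove the two inequalities for that family, and then choose the parameters.

#### 3.1.1 One Candidate for All Regimes

Take numbers $0\le\phi<r<b$ and $s\in[r,b]$. For $t\in[r,b]$ put

$$
y(t)=\frac{t-r}{t-\phi},\qquad\text{so that}\qquad(t-\phi)\,y'=1-y,\qquad\frac y{1-y}=\frac{t-r}{r-\phi}. \tag{5}
$$

Nature's candidate $F^*$ equals $0$ below $r$, equals $y$ on $[r,b)$, and has an atom of size $k=1-y(b)=(r-\phi)/(b-\phi)$ at $b$.

For the seller, let $W(t)=y(t)^{n-1}\max\{y(t),y(s)\}$. Set $D(v)=0$ for $v\le r$, and

$$
D(v)=\frac{\lambda}{(n-1)(r-\phi)}\int_r^v\Big(1-\frac{W(t)}{W(v)}\Big)dt\qquad(r<v\le b). \tag{6}
$$

**Lemma 1.** *The function $D$ is continuous and nondecreasing, and it is continuously differentiable on $(r,s)$ and on $(s,b)$. With $j=n-1$ on the first interval and $j=n$ on the second,*

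$$
(y^jD)'=\frac{\lambda j}{n-1}\,\frac{y^j}{t-\phi},\qquad\text{or equivalently}\qquad\frac{1-y}y\,D+\frac{t-\phi}j\,D'=\frac\lambda{n-1}. \tag{7}
$$

*Proof.* Since $W$ is continuous and increasing, the integrand in (6) lies in $[0,1]$ and increases continuously with $v$. This gives continuity and monotonicity.

On each of the two intervals, $W$ is a constant multiple of $y^j$. Multiplying (6) by $y(v)^j$ and differentiating gives

$$
(y^jD)'=\frac\lambda{n-1}\,\frac{t-r}{r-\phi}\,(y^j)'.
$$

Both forms of (7) now follow from (5). ∎

Call $(r,\phi,s)$ *admissible* if

$$
D(b)=1,\qquad r\ge a,\qquad\phi=0\ \text{ if }s>r,\qquad r=a\ \text{ if }s<b. \tag{8}
$$

In that case $D$ is a distribution function with density $D'$. Let $m^*$ draw $T\sim D$ and run $\mathrm{SPA}(T)$ if $T\le s$ and $\mathrm{POOL}(T)$ otherwise. The last two conditions in (8) say that reserves are used only when $\phi=0$, and pooling only when $r=a$.

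#### 3.1.2 The Two Saddle Inequalities

**Proposition 1 (Nature).** *If $(r,\phi,s)$ is admissible, then $R_\lambda(m^*,F)\le R_\lambda(m^*,F^*)$ for every $F$.*

*Proof.* By Definition 1, each base auction collects $\max\{t,v^{(2)}\}$ minus a shortfall. For $\mathrm{SPA}(t)$, the shortfall is $t$ if all bids are below $t$. For $\mathrm{POOL}(t)$, it is $(t-a)/n$ for each buyer whose rivals all bid below $t$. Except at the countably many atoms of $F$, the expected shortfall is therefore $L_t(F(t))$, where

$$
L_t(z)=t\,z^n\quad(t\le s),\qquad L_t(z)=(t-a)\,z^{n-1}\quad(t>s).
$$

Let $Q(z)=nz^{n-1}-(n-1)z^n$. The variables $v^{(1)}$ and $\max\{T,v^{(2)}\}$ have distribution functions $F^n$ and $D\cdot Q(F)$. The mean of each is $b$ minus the integral of its distribution function over $[a,b]$. Hence

$$
R_\lambda(m^*,F)=(\lambda-1)b+\int_a^b\Big[-\lambda F^n+D\,Q(F)+D'\,L_t(F)\Big]dt. \tag{9}
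$$

For $t<r$ the integrand is $-\lambda F^n$, which is largest at $F^*(t)=0$.

For $t\in(r,b)\setminus\{s\}$, write $z=F(t)$, $y=y(t)$ and $\Delta=z^n-y^n$. The AM–GM inequality $nyz^{n-1}\le(n-1)z^n+y^n$ says that

$$
z^{n-1}-y^{n-1}\le\frac{n-1}{ny}\,\Delta.
$$

Consequently,

$$
Q(z)-Q(y)\le(n-1)\frac{1-y}y\,\Delta,\qquad L_t(z)-L_t(y)\le(n-1)\frac{t-\phi}j\,\Delta.
$$

For $t<s$, the second bound is an equality because $\phi=0$. For $t>s$, it uses $t-a=t-r=(t-\phi)y$. Since $D,D'\ge0$, replacing $y$ by $z$ raises the integrand in (9) by at most

$$
\Big[-\lambda+(n-1)\Big(\frac{1-y}y\,D+\frac{t-\phi}j\,D'\Big)\Big]\Delta,
$$

and this is zero by (7). ∎

**Proposition 2 (Seller).** *Let $n\ge1$ and $r\ge a$. Under $F^*$, no DSIC mechanism earns more than $b-(b-\phi)(1-k)^n$ in expectation. For every $t\in(r,b]$, this revenue is attained by $\mathrm{SPA}(t)$ if $\phi=0$ and by $\mathrm{POOL}(t)$ if $r=a$.*

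*Proof.* Fix $\mathbf v_{-i}$ and average over $v_i\sim F^*$. By (1), (5) and $u_i(r,\mathbf v_{-i})\ge0$,

$$
\mathbb E[u_i]\ge\int_r^bx_i\,(1-y)\,dt=\int_r^bx_i\,(t-\phi)\,y'\,dt=\mathbb E\big[(v_i-\phi)\,x_i\,\mathbf 1\{v_i<b\}\big].
$$

Put $\psi(b)=b$ and $\psi(v)=\phi\ge0$ for $v<b$. Since $p_i=v_ix_i-u_i$, averaging over all values gives

$$
\mathbb E\sum_ip_i\le\mathbb E\sum_i\psi(v_i)\,x_i\le\mathbb E\,\psi(v^{(1)})=b-(b-\phi)(1-k)^n.
$$

In the two stated auctions a buyer with value $r$ has zero utility, so the first inequality is tight. Both sell to a buyer with value $b$ whenever there is one. If there is none, either $\phi=0$ or the item is sold for certain. So the second inequality is tight too. ∎

The benchmark $\mathbb E[v^{(1)}]$ does not depend on the mechanism. The two propositions therefore show that $m^*$ is optimal whenever $(r,\phi,s)$ is admissible.

#### 3.1.3 Choosing the Parameters

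**The total mass.** Put $q=y(b)=1-k$ and $\sigma=y(s)/q$. As $s$ increases from $r$ to $b$, $\sigma$ increases from $0$ to $1$. Substituting $y(t)=qu$ in (6) gives

$$
D(b)=M(k,\sigma):=\frac\lambda{n-1}\int_0^1\big(1-u^{n-1}\max\{u,\sigma\}\big)\,\frac{q}{(1-qu)^2}\,du. \tag{10}
$$

The integrand shows that $M$ is continuous on $(0,1)\times[0,1]$ and strictly decreasing in each argument, and that $M\to0$ as $k\to1$. The first factor is at least $1-u$, so $M\to\infty$ as $k\to0$ by monotone convergence. Thus there are unique $k_l$ and $k_h$ with

$$
M(k_l,1)=1,\qquad M(k_h,0)=1,
$$

and $k_l<k_h$. If $k_l\le k\le k_h$, then $M(k,1)\le1\le M(k,0)$, so exactly one $\sigma$ solves $M(k,\sigma)=1$.

Each row of the following table therefore satisfies (8). In the last row, $0\le\phi_0<a$ because $k_hb\le a<b$.

| Regime | $r$ | $\phi$ | $k$ | $s$ |
|---|---|---|---|---|
| $a/b\le k_l$ | $k_lb$ | $0$ | $k_l$ | $b$ |
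| $k_l\le a/b\le k_h$ | $a$ | $0$ | $a/b$ | the unique $s$ with $D(b)=1$ |
| $a/b\ge k_h$ | $a$ | $\phi_0$ | $k_h$ | $a$ |

We now have an optimal mechanism in every regime. It remains to check that its constants and formulas are those of Theorem 1.

**The explicit formulas.** Integrating (7) upward from $r$, where $y^jD=0$, gives $\Phi^*$ in the first row, the first branch of $\mathcal D$ in the second, and $\Psi^*$ in the third. With $(r,\phi,s,b)=(k,0,1,1)$, the same integration shows that $M(k,1)=1$ is equation (2).

Next let $\phi=0$, and put $g=(1+(n-1)D)/n$, so that $g(b)=1$ exactly when $D(b)=1$. On $(s,b)$, equations (5) and (7) give $(y^ng)'=\big(y^{n-1}(1-y)+\lambda y^n\big)/t=h_r$. Thus

$$
y(b)^ng(b)-y(v)^ng(v)=\int_v^bh_r(t)\,dt\qquad(s\le v\le b). \tag{11}
$$

With $r=s=v=k$ and $b=1$, this shows that $M(k,0)=1$ is equation (3).

Finally, take $r=a$ and any $s=v^*\in[a,b]$. If $v^*>a$, the first equation of (4) says $1-n\alpha=D(v^*)$, that is, $1-(n-1)\alpha=g(v^*)$. If $v^*=a$, the same holds by the convention $\alpha=1/n$. By (11), the second equation of (4) then says $g(b)=1$. So (4) has exactly one solution: $v^*$ is the $s$ in the table, and $\alpha=(1-D(v^*))/n$. Solving (11) for $D(v)$, with $g(b)=1$, gives the second branch of $\mathcal D$. This proves Theorem 1 for $n\ge2$. ∎

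### 3.2 The Case $n=1$

With one buyer, $\mathrm{SPA}(t)$ posts the price $t$ and $\mathrm{POOL}(t)$ sells at price $a$. Equation (2) gives $k_l=e^{-1/\lambda}$, and the high regime is empty. The second equation of (4) reduces to $\int_{v^*}^b(t-a)t^{-2}\,dt=0$. Hence $v^*=b$ and $\alpha=1-\lambda\log(b/a)$.

To treat both regimes together, put $r=\max\{a,k_lb\}$ and $\alpha=1-\lambda\log(b/r)\ge0$. The stated mechanism posts a price with density $\lambda/t$ on $[r,b]$ and pools with the remaining probability $\alpha$, which is zero unless $r=a$. Its $\lambda$-regret at value $v$ is

$$
\lambda v-\lambda(v-r)^+-\alpha a=\lambda\min\{v,r\}-\alpha a.
$$

Every distribution on $[r,b]$ maximizes the expectation of this quantity, including $F^*$ with $\phi=0$. Proposition 2 supplies the other saddle inequality. ∎

## 4 Extensions and Conclusion

Proposition 2 also gives the minimax $\lambda$-regret in one expression for all regimes:

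$$
(\lambda-1)b+(b-\phi)(1-k)^n-\lambda\int_r^b\Big(\frac{t-r}{t-\phi}\Big)^ndt.
$$

Anunrojwong (2026) observes that the order of the two formats in the moderate regime is not essential. Our proof shows that, for $n\ge2$, the format can even be chosen independently of the threshold. Take $r=a$ and $\phi=0$, pool with a fixed probability $\pi$, and define $j\in[n-1,n]$ by

$$
\frac1j=\frac{1-\pi}{n-1}+\frac\pi n.
$$

With $W=y^j$ in (6), equation (7) holds for this constant $j$. So does the bound on the expected shortfall in Proposition 1, by averaging over the two formats. As $\pi$ goes from $0$ to $1$, the mass $D(b)$ moves continuously from $M(a/b,1)\le1$ to $M(a/b,0)\ge1$. Some $\pi$ therefore gives $D(b)=1$, and the proofs of Propositions 1 and 2 show that the resulting mechanism is optimal.
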